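\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Deterministic Early-Stopping Consensus with\\
$\cO(n\log\log n)$ Bits for Any Number of Crashes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic algorithm for binary consensus in a synchronous complete network of $n$ nodes, all but one of which may crash.
An execution with $f$ crashes halts in $\cO(f+1)$ rounds and sends $\cO(n\log\log n)$ bits in total.
The best published bound known to us for linear time and arbitrarily many crashes is $\cO(n\log^4 n)$ bits, without early stopping.
For any fixed $\eps>0$, the algorithm sends only $\cO(n)$ bits whenever $f\le(1-\eps)n$, so in this range it is optimal in both time and communication.
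The main new tool lets the survivors of massive crashes organize themselves into a robust network of committees, while probing each crashed node only a constant number of times on average.

\medskip\noindent
\textbf{Keywords:} crash failure, consensus, early stopping, bit complexity, expander
\end{abstract}

\section{Introduction}

We study deterministic binary consensus among $n$ synchronous nodes that exchange point-to-point messages and may crash.
The letter $t$ stands for an upper bound on the number of crashes, and $f$ for the number that occur in an execution.
Consensus requires $\Omega(f+1)$ rounds in the worst case~\cite{DRS} and $\Omega(n)$ messages~\cite{AWH}.
An algorithm that halts in $\cO(f+1)$ rounds is \emph{early stopping}.

Chlebus, Kowalski, and Olkowski~\cite{CKO} investigated how many crashes can be tolerated with linear time and a linear number of bits.
Their algorithm takes $\cO(t+\log n)$ rounds and sends $\cO(n+t\log t)$ bits for $t<\frac n5$, which is optimal communication for $t=\cO(\frac n{\log n})$.
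We remove the restriction on $t$, replace $t$ by $f$ in the running time, and reduce the logarithmic overhead.

\begin{theorem}\label{thm:main}
For every constant $0<\eps<1$ there is a deterministic algorithm for binary consensus that tolerates any number $f<n$ of crashes, halts in $\cO(f+1)$ rounds, and sends $\cO(n\log\log n)$ bits.
In executions with $f\le(1-\eps)n$ it sends $\cO(n)$ bits.
\end{theorem}

Table~\ref{tab} compares this with earlier results.
The ideal statement would give $\cO(n)$ bits for all $f<n$.
We fall short of it by a factor of $\log\log n$ when $n-f=o(n)$, and we do not know whether it is true.

The proof has three parts.
Section~\ref{sec:multicast} shows how any constant fraction of the nodes can deliver a message to everyone, and certify the delivery, with $\cO(n)$ bits in polynomially fewer than $n$ rounds.
Section~\ref{sec:early} derives an early-stopping algorithm that always sends $\cO(n)$ bits, never violates agreement, and terminates if $f\le(1-\eps)n$.
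Section~\ref{sec:many} handles the remaining executions, in which the main expense is messages addressed to crashed nodes.
It proceeds in phases, each reducing the density of undecided nodes from $1/s$ to $1/s^{1+\Omega(1)}$.
A phase costs $\cO(n\log s)$ bits while $s$ is at most polylogarithmic in $n$, and only $\cO(n)$ bits afterwards.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
crashes & rounds & communication & reference\\
\hline\hline
$t<n$ & exponential & $\cO(n)$ bits & \cite{GMY}\\
$t<n$ & $\cO(f+1)$ & $\cO(n\log^5 n)$ messages & \cite{CK}\\
$t<n$ & $\cO(t)$ & $\cO(n\log^4 n)$ bits & \cite{CKS}\\
$t<n/5$ & $\cO(t+\log n)$ & $\cO(n+t\log t)$ bits & \cite{CKO}\\
$t<n$ & $n+\cO(\log n)$ & $\cO\bigl((\frac{n}{n-t})^8\,n\log n\bigr)$ bits & \cite{CKO}\\
\hline
$f\le(1-\eps)n$ & $\cO(f+1)$ & $\cO(n)$ bits & Theorem~\ref{thm:main}\\
$f<n$ & $\cO(f+1)$ & $\cO(n\log\log n)$ bits & Theorem~\ref{thm:main}\\
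\hline
\end{tabular}
\caption{\label{tab}Deterministic binary consensus with crashes. The last two rows describe one algorithm.}
\end{table}

\paragraph{Previous work.}
Galil, Mayer, and Yung~\cite{GMY} achieved $\cO(n)$ messages in $\cO(n^{1+\delta})$ rounds, $\cO(n)$ bits in exponential time, and early stopping with $\cO(n+fn^{\delta})$ messages, for any fixed $\delta>0$.
Chlebus and Kowalski~\cite{CK} obtained early stopping with $\cO(n\log^5 n)$ messages.
Chlebus, Kowalski, and Strojnowski~\cite{CKS} proved the bound of $\cO(n\log^4 n)$ bits for all $t<n$.
Their paper and~\cite{CKO} are the closest to ours.
Dolev and Lenzen~\cite{DL} showed that deciding within $f+1$ rounds costs $\Omega(n^2f)$ messages, so some slack in the running time is needed.

\paragraph{Related work.}
Several of our ingredients have precedents.
From~\cite{CKO} we take flooding the value~$1$ on an expander and delegating work to ``little'' nodes.
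The second half of our screening procedure is a form of local probing~\cite{CKS}.
Performing tasks in turns while reporting progress goes back to Dwork, Halpern, and Waarts~\cite{DHW}.
Letting workers follow different permutations is due to Anderson and Woll~\cite{AW}, and simulating processors by committees to Bracha~\cite{Bracha}.
Our guarded algorithms resemble adopt-commit protocols~\cite{Gafni}.
Encoding information in the sending time is a standard device.

\section{Technical Preliminaries}

The nodes have names $1,\dots,n$, know $n$, and start in the same round.
In a round, a node may send messages to any nodes, itself included, and it receives the messages sent to it together with the names of their senders.
When a node crashes, an arbitrary subset of its messages of that round is delivered.
A node is \emph{running} if it has neither crashed nor halted, and \emph{non-faulty} if it never crashes.
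A message is \emph{delivered to} a set if all running nodes of the set receive it.

We count all bits, including those addressed to nodes that are not running, and every message has at least one bit.
Local computation is free.
Objects obtained by the probabilistic method are fixed in advance as part of the code.
We write $\lg$ for $\log_2$, and we may assume that $\eps$ is sufficiently small.

\paragraph{Algorithmic problems.}
In \emph{consensus}, every non-faulty node must decide and halt, each decision must be an input, and no two nodes may decide differently.
In our algorithms each node keeps a \emph{value}, initially its input bit.
It decides only on its current value, and halts when it decides.
The message ``adopt $v$'' makes its recipient set its value to~$v$.
A procedure is \emph{safe} if
\begin{itemize}[nosep]
\item every value ever held was held by a running node at the start, and
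\item from the first decision on, all running nodes hold the decided value.
\end{itemize}
A sequence of safe procedures is safe.
An algorithm is \emph{guarded} if it is safe, has a fixed length of $\cO(n)$ rounds, and makes all non-faulty nodes decide within $\cO(f+1)$ rounds whenever $f\le(1-\eps)n$.

\paragraph{Encoding in time.}
A \emph{word} is a string of $\cO(\log n)$ bits.

\begin{lemma}\label{lem:time}
Suppose a procedure occupies $R$ rounds known to all nodes and sends at most one word per ordered pair of nodes per round.
Then it can be run in $\cO(Rn^{1/30})$ rounds with $\cO(1)$ bits per word.
\end{lemma}

\begin{proof}
Write each word as a constant number of digits in base $B=\lceil n^{1/30}\rceil$.
Replace a round by one window of $B$ rounds per digit, and send a single bit in the round of the window that the digit indicates.
An incomplete word is discarded; its sender has crashed in the simulated round.
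\end{proof}

\paragraph{Overlay graphs.}
We use four combinatorial facts.
Let $N[X]$ consist of $X$ and its neighbors.

\begin{lemma}\label{lem:exp}
For each constant $0<\eta\le\frac18$ and each $m$, there is a graph of degree $\cO(1)$ on $m$ vertices, called an \emph{$\eta$-expander}, in which
\textup{(i)} any two disjoint sets of at least $\eta m$ vertices are joined by an edge, and
\textup{(ii)} $|N[X]|\ge4|X|$ whenever $|X|\le\eta m$.
\end{lemma}

\begin{proof}
For bounded $m$ take a complete graph.
By~\cite[Theorem~1.3]{Alon}, for a large even constant $d$ and all large $m$, there is a $d$-regular graph on $m$ vertices whose nontrivial eigenvalues have absolute value at most $2\sqrt{d-1}+1\le\eta d$.
In such a graph, disjoint sets $X,Y$ with no edge between them satisfy $|X||Y|\le\eta^2(m-|X|)(m-|Y|)$, see~\cite{Haemers}.
This gives~(i).
If (ii) failed for $X$, then taking for $Y$ the complement of $N[X]$ would give $|X|m/2\le4\eta^2m|X|$, which is false.
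\end{proof}

The next lemma is the abelian case of a theorem of Alon and Roichman~\cite{AR}.
We need one set of generators that works in all quotients.

\begin{lemma}\label{lem:cayley}
For $M\ge1$ and $0<\lambda<1$ there is a symmetric multiset $T$ of $\cO(\lambda^{-2}\log 2M)$ elements of $\Z_M$ with the following property.
Let $L$ divide $M$, let $A\subseteq\Z_L$, and let $p_A(y)$ be the fraction of $z\in T$ with $(y+z)\bmod L\in A$.
Then, for each $\xi>0$, at most $\lambda^2|A|/\xi^2$ elements $y\in\Z_L$ satisfy $\bigl|p_A(y)-|A|/L\bigr|\ge\xi$.
\end{lemma}

\begin{proof}
Take $\lceil2\lambda^{-2}\ln 4M\rceil$ independent uniform elements and their negatives.
By Hoeffding's inequality, with positive probability every nontrivial character of $\Z_M$ has an average over $T$ of absolute value at most~$\lambda$.
Characters of $\Z_L$ lift to $\Z_M$, so Parseval's identity gives $\sum_y(p_A(y)-|A|/L)^2\le\lambda^2|A|$.
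\end{proof}

The following argument is in the spirit of Erd\H{o}s, Graham, and Szemer\'edi~\cite{EGS}.

\begin{lemma}\label{lem:path}
Let $L=2^j$, and let $F\subseteq\{0,\dots,L-1\}$ have at most $\frac{L}{20(j+1)}$ elements.
There is an increasing sequence of at least $L/2$ elements of $\{0,\dots,L-1\}\setminus F$ in which consecutive terms differ by a power of two.
\end{lemma}

\begin{proof}
Put $\rho=\frac1{5(j+1)}$.
Call $u$ \emph{clear} if $F$ has density at most $\rho$ in every interval containing~$u$.
The other elements are covered by intervals of density above $\rho$, and a minimal such cover contains no element more than twice.
So at most $2|F|/\rho\le L/2$ elements are not clear.

It suffices to connect any two clear elements $u<v$.
Choose $w$ uniformly in $[u,v]$ and consider the points $u+((w-u)\bmod 2^i)$ and $v-((v-w)\bmod2^i)$ for $0\le i\le j$.
They form a sequence from $u$ through $w$ to $v$ with the required differences.
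Each point is distributed on an interval containing $u$ or $v$, with at most twice the uniform probabilities, so it lies in $F$ with probability at most $2\rho$.
Since $4\rho(j+1)<1$, some choice of $w$ avoids~$F$.
\end{proof}

The last fact is a standard disperser estimate.

\begin{lemma}\label{lem:part}
Let $1\le M\le n$, $0<\phi\le\frac18$, and $(4\phi)^r<\frac M{en}$.
There are $r$ partitions of the nodes, each into $M$ \emph{chunks} of size at most $\lceil n/M\rceil$, such that every set of $M$ nodes meets more than $\phi M$ chunks of some partition.
\end{lemma}

\begin{proof}
Cut $r$ independent random orderings of the nodes into chunks.
A given set of $M$ nodes lies inside a given family of at most $\phi M$ chunks with probability at most $(2\phi)^M$, and there are at most $2^M$ families.
The probability that the claim fails is therefore at most $(en/M)^M(4\phi)^{rM}<1$.
\end{proof}

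\section{Certified Multicast}\label{sec:multicast}

The procedures in this section are started simultaneously by an arbitrary set of \emph{participants} from a known list of nodes.
Other running nodes only react to requests.
A participant is \emph{reliable} if it is still running when the procedure ends.

\subsection{Relays}

A \emph{program} is a sequential procedure whose state fits in a word.
Each of its steps takes one \emph{tick}, which is a fixed constant number of rounds.
A \emph{relay} runs a program on a list of nodes numbered $1,\dots,L$.
The nodes take turns in this order, as in Figure~\ref{fig:relay}.
A turn has $h$ ticks for searching and $h$ ticks for the program.

\begin{figure}[ht]
\hrule\smallskip
\texttt{Procedure} \textsc{Relay}
\smallskip\hrule\smallskip
\begin{enumerate}[nosep]
\item Set $p:=x-1$. Repeat at most $h$ times, stopping once a state is taken:
\begin{itemize}[nosep]
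\item if $p=0$, take the initial state of the program;
\item otherwise ask node $p$ what it has stored: take a returned state, replace $p$ by a returned pointer, and decrease $p$ by $1$ if nothing is returned.
\end{itemize}
\item If a state was taken, execute the next $h$ steps of the program, or all that remain, and store the resulting state.
Otherwise store the pointer $p$.
\end{enumerate}
\smallskip\hrule
\caption{\label{fig:relay}The turn of a participant $x$.}
\end{figure}

The \emph{history} of a state is the sequence of steps that produced it.
These steps occur at increasing ticks, and none of them was interrupted by a crash.

\begin{lemma}\label{lem:relay}
If a relay has $g$ reliable participants, then some history completes the program or has at least $hg-L$ steps.
\end{lemma}

\begin{proof}
Let $y$ be reliable.
Let $I_y$ be the open interval $(p_y,y)$ if $y$ stores a pointer $p_y$, and $[0,y)$ if it stores a state.
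We claim that in later turns $p$ never lies in $I_y$.
It starts at $y$ or above.
From a position above $y$ it moves down by one, or to a pointer stored after the turn of $y$, which is outside $I_y$ by induction.
At $y$ it gets an answer, so it stops or jumps over $I_y$.
This proves the claim.

A reliable $y$ that stores a pointer has asked $h$ distinct nodes of $I_y$, and nobody asks them again.
Hence at least $g-L/h$ reliable participants store states.
By the claim and induction, every state stored after such a participant's turn extends its history.
The last of them has the required history.
\end{proof}

\subsection{Delivering Two Messages in Order}

Procedure \textsc{Multicast} has a list of $m\le n$ nodes, a set of at most $2m$ \emph{targets}, and two constant-size messages $\mu_1,\mu_2$.
Sending a message to a target counts as a request.

\begin{theorem}\label{thm:multi}
For each constant $0<\kappa\le1$ there are a constant $C_\kappa\ge1$ and a procedure \textsc{Multicast} of $\cO(m^{14/15})$ rounds, in which each participant makes at most $C_\kappa$ requests and all requests and replies are words, such that:
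\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item $\mu_2$ is not sent before $\mu_1$ has been delivered to all targets;
\item if there are at least $\kappa m$ reliable participants, then $\mu_2$ is delivered to all targets.
\end{enumerate}
\end{theorem}

\begin{proof}
For bounded $m$, each participant sends $\mu_1$ to all targets and then $\mu_2$.
So let $m$ be large, and put
\[
Q=\lceil m^{1/15}\rceil,\quad N=\lceil m^{1/3}\rceil,\quad s=\lceil 2m/N\rceil,\quad\sigma=\lceil\sqrt m\,\rceil,\quad h=\lceil21/\kappa^2\rceil.
\]
Split the list into $Q$ relays of length at most $\lceil m/Q\rceil$, which run in parallel.
This gives the bounds on time and requests.
Divide time into \emph{eras} of $\sigma$ ticks; there are at most $\sigma$ eras.

\emph{Pieces.}
Split the targets into $N$ groups of size at most $s$.
A \emph{piece} is the task of sending one of the two messages to one group.
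Relay $i$ visits the $N$ pieces for $\mu_1$ in the order of a permutation $\pi_i$, and then the pieces for $\mu_2$ in the same order.
We choose the permutations so that no two have a common subsequence of length $u=\lceil4\sqrt N\rceil$.
Two random permutations have one with probability at most $\binom Nu/u!\le(e^2N/u^2)^u\le2^{-u}$, so such a choice exists.

\emph{Records.}
For each piece $z$ and era $a$, fix a \emph{record}, which is a sequence of $s$ nodes of the list, called its \emph{cells}.
Given a set $S$, let $d(z,a)$ be the number of cells before the first one in $S$, or $s$ if there is none.
We require
\begin{equation}\label{eq:rec}
\sum_{z,a}d(z,a)\le m/\kappa\qquad\text{whenever }|S|\ge\kappa m.
\end{equation}
For independent uniform cells, a union bound over $S$ and over the numbers $d(z,a)$ shows that \eqref{eq:rec} fails with probability at most $2^m(s+1)^{2N\sigma}(1-\kappa)^{m/\kappa}<1$.

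\emph{Visits.}
A visit to $z$ whose first step falls in era $a$ proceeds as follows, with at most one request per step.
\begin{enumerate}[nosep]
\item Read the records of $z$ for eras $a-1,a-2,\dots$.
In each record, ask the cells in order whether they are marked for $z$, until one replies.
If it is unmarked, go to the next record.
Let $\ell$ count all unanswered requests.
Stop when a mark is found, $\ell$ reaches $s$, or no record remains.
\item If no mark was found, perform the piece and set $\ell:=s$.
\item Mark the first $\ell$ cells of record $(z,a)$ for $z$. Then idle for $\sigma$ steps.
\end{enumerate}
The state of this program fits in a word, and a visit has at most $3\ell+2\sigma$ steps.
By induction on time, a visit reaches item~3 only after its piece has been performed.
This proves~(a).

For (b) we need two facts about cells: a reliable cell always replies, and after an uninterrupted marking step every reply of that cell reports the mark.
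Let $S$ be the set of reliable participants.
Suppose that no relay completes its program.
Lemma~\ref{lem:relay} provides one history per relay, with at least $h\kappa m-m\ge20m/\kappa$ steps in total.
We bound this total from above.

Two completed visits in these histories \emph{collide} if they are to the same piece and their time spans intersect.
The pieces at which two relays collide are visited by both in the same order, so there are at most $2u$ of them.
Hence $\cO(Q^2\sqrt N)$ visits collide or are unfinished, and these take $\cO(Q^2\sqrt N\,s)=o(m)$ steps.
The terms $2\sigma$ add up to $\cO(NQ\sigma)=o(m)$.

Consider the remaining visits to a piece $z$.
They are disjoint in time and, because of the idling, start in different eras.
Call such a visit, with era $a$ and count $\ell$, a \emph{barrier} if $\ell>d(z,a)$.
The counts of the non-barriers sum to at most $\sum_a d(z,a)$.
A barrier marks all cells of its record up to and including a reliable one, so no later visit reads past that record.
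Thus, if consecutive barriers have eras $a'<a$, the second has $\ell\le\sum_{a'\le a''<a}d(z,a'')$.
The first barrier has $\ell\le s$.
Altogether the counts for $z$ sum to at most $s+2\sum_ad(z,a)$.

By \eqref{eq:rec}, the histories have at most $3(2Ns+2m/\kappa)+o(m)\le18m/\kappa+o(m)$ steps, a contradiction.
\end{proof}

With Lemma~\ref{lem:time}, \textsc{Multicast} takes $\cO(n^{29/30})$ rounds and $\cO(1)$ bits per participant.
We use it in this form.

\subsection{One Attempt at Agreement}

Procedure \textsc{Attempt} has a list of $m$ nodes, a constant $0<\rho\le1$, and a constant-size message $\mu$.
Put $\kappa=\rho/3$ and $\eta=\min\{\frac18,\frac{\rho}{3C_\kappa}\}$.

First, for $m+1$ rounds, each node that holds $1$ and has not yet done so sends ``adopt $1$'' to itself and its neighbors in an $\eta$-expander.
Then, for $w=0$ and $w=1$ in turn, the nodes currently holding $w$ run \textsc{Multicast} with the list as targets, $\mu_1=$ ``adopt $w$'', and $\mu_2=\mu$.
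This takes $m+\cO(n^{29/30})$ rounds and $\cO(m)$ bits.

\begin{lemma}\label{lem:attempt}
In \textsc{Attempt}, nodes send only values that they hold, and $\mu$ is sent only when all running nodes of the list hold the same value.
If at least $\rho m$ nodes of the list run to the end, then $\mu$ is delivered to the list.
\end{lemma}

\begin{proof}
The first statement follows from the description and Theorem~\ref{thm:multi}(a).
In one of the first $m+1$ rounds nobody sends.
From then until the flooding ends, no running holder of $1$ is adjacent to a running holder of $0$.
By Lemma~\ref{lem:exp}(i), one value has fewer than $\eta m$ running holders.
If that value is $1$, the first \textsc{Multicast} has at least $\kappa m$ reliable participants.
If it is $0$, the first \textsc{Multicast} changes at most $C_\kappa\eta m$ values, so the second has at least $(\rho-\eta-C_\kappa\eta)m\ge\kappa m$ reliable participants.
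\end{proof}

\section{Early Stopping with Linear Communication}\label{sec:early}

We now construct a guarded algorithm that sends $\cO(n)$ bits in every execution.

\subsection{A Cascade of Signals}

Let $J=\lceil\lg n\rceil$, and let $P_j$ consist of the first $n_j=\min\{2^j,n\}$ nodes.
Nodes may receive \emph{signals} $1,\dots,J$, which they keep.
Signal $j$ is meant to certify that $P_j$ is \emph{unanimous}, that is, all its running nodes hold the same value.
Put $\eta=\eps/8$ and fix an $\eta$-expander on each $P_j$.
Procedure \textsc{Cascade} is given in Figure~\ref{fig:cascade}; its operations run one after another on a fixed timetable.

\begin{figure}[ht]
\hrule\smallskip
\texttt{Procedure} \textsc{Cascade}
\smallskip\hrule\smallskip
For each \emph{epoch} $i=1,\dots,J$:
\begin{enumerate}[nosep]
\item Run \textsc{Attempt} on $P_i$ with $\rho=\eps/2$ and $\mu=$ signal $i$.
\item Run $4J+4$ \emph{cycles}. In a cycle, for $j=i,\dots,J$:
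\begin{enumerate}[nosep]
\item Each node that holds signal $j$ and has never announced it \emph{announces} it, by sending it to its neighbors in the expander on $P_j$.
\item The nodes that announced signal $j$ in this cycle or the previous one run \textsc{Multicast} on $P_j$, with $\kappa=\eps/4$ and targets $P_{j+1}$.
Here $\mu_1$ is ``adopt $v$'' for the sender's value $v$, and $\mu_2$ is signal $\min\{j+1,J\}$.
\end{enumerate}
\end{enumerate}
A node decides and halts after taking part in its second \textsc{Multicast} of item~2(b) for $j=J$.
\smallskip\hrule
\caption{\label{fig:cascade}Spreading agreement from a prefix of the nodes to all of them.}
\end{figure}

\begin{lemma}\label{lem:cascade}
Suppose that initially no signal other than $J$ is held, and signal $J$ is held only if $P_J$ is unanimous.
Then \textsc{Cascade} is safe, has length $\cO(n)$, and sends $\cO(n)$ bits.
All non-faulty nodes halt within $\cO(f+n^{29/30}\log^3n)$ rounds if either
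\textup{(a)} all running nodes initially hold signal $J$, or
\textup{(b)} no node has halted before the start and $f\le(1-\eps)n$.
\end{lemma}

\begin{proof}
Epochs $1,\dots,i$ take $\cO(n_i+n^{29/30}\log^3n)$ rounds.
For each $j$ there is one \textsc{Attempt} on $P_j$, and a node of $P_j$ announces signal $j$ at most once and joins at most two multicasts for it.
So $\cO(\sum_jn_j)=\cO(n)$ bits are sent.

For safety, let $j^*$ be the highest signal issued so far, and $i$ the current epoch.
We claim that $P_{j^*}$ is unanimous whenever $j^*\ge i$.
While $j^*\ge i$, only nodes of $P_{j^*}$ send values, and they send their own, so unanimity persists.
When $j^*$ increases, the new signal is the second message of a \textsc{Multicast} whose first message carried a single value to the whole new prefix.
This proves the claim.
Decisions occur only when $j^*=J$, so the procedure is safe.

In case (a) everyone halts after two cycles.
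Consider case (b).
We first make an observation.
Let $U\subseteq P_j$ have at least $\eps n_j/2$ nodes, none of which crashes, or halts before finishing its two multicasts for $j$, in the period considered.
Let $c$ be the first cycle by which $\eta n_j$ nodes of $U$ have announced signal $j$.
By Lemma~\ref{lem:exp}(i), all but $\eta n_j$ nodes of $U$ have announced it by cycle $c+1$.
So at least $|U|-2\eta n_j\ge\eps n_j/4$ of them announce it in cycles $c$ and $c+1$, and the \textsc{Multicast} of cycle $c+1$ delivers its signal to $P_{j+1}$.

Let $i$ be least with $n_i\ge4(f+1)$, or $i=J$ if there is no such index.
Then $n_i=\cO(f+1)$.
Let $A$ be the growing set of non-faulty nodes that have announced signal $J$; only its members halt.
We claim that $|A|\ge\min\{f+1,\eta n\}$ after $2J$ cycles of epoch $i$.

Suppose not, and let $U_0$ consist of the non-faulty nodes outside $A$ at that time.
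If $n_i\ge4(f+1)$, then $U_0$ contains at least half of each $P_j$ with $j\ge i$.
Otherwise $i=J$ and $|U_0|\ge(\eps-\eta)n$.
In both cases Lemma~\ref{lem:attempt} shows that signal $i$ is delivered to $P_i$.
By the observation, applied to $U_0\cap P_j$, each further signal is delivered at most two cycles after the preceding one.
So the nodes of $U_0$ announce signal $J$ within $2J$ cycles, a contradiction.

While $f<|A|<\eta n$, Lemma~\ref{lem:exp}(ii) shows that a cycle increases $|A|$ to at least $4|A|-f\ge3|A|$.
Thus $|A|\ge\eta n$ after $J$ more cycles.
Apply the observation with $j=J$ and $U$ the set of non-faulty nodes.
Everyone holds signal $J$ one cycle later and halts within two more, still in epoch~$i$.
\end{proof}

\subsection{Stopping Early for Few Crashes}

It remains to remove the additive term $n^{29/30}\log^3n$.

\begin{lemma}\label{lem:boot}
If some guarded algorithm sends $\cO(n^\beta)$ bits, where $\beta\ge1$, then some guarded algorithm sends $\cO(n^{\max\{1,\,0.98\beta\}})$ bits.
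\end{lemma}

\begin{proof}
Let $k=\lceil n^{39/40}\rceil$, and call the first $k$ nodes \emph{little}.
Split all nodes into $k$ \emph{sectors} of size at most $\lceil n/k\rceil$, one for each little node.
The little nodes run several instances of the given algorithm among themselves, each with its own variables and with labeled messages.
Instance $I_0$ starts at once, on their inputs.
Let $v$ be its decision, if there is one.

Meanwhile, time is divided into \emph{periods} $u=1,2,4,\dots$ with $2u\le k$.
In period $u$, those of the nodes $1,\dots,2u$ that have decided in $I_0$ run a relay with $h=10$.
Its program delivers \emph{grades} $g=1,2,3,4$ to everyone, one grade after another.
For each grade it moves a pointer $p$ through the sectors, by steps of the following kind.
\begin{itemize}[nosep]
\item Send $(g,v)$ to the next $\lceil k/u\rceil$ little nodes, starting from $p$.
Each forwards $(g,v)$ to its sector, unless it has ever done so before, and acknowledges in the following round.
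\item If all acknowledge, move $p$ past them.
Otherwise send $(g,v)$ directly to the sector of the first silent one, and move $p$ just past it.
\end{itemize}
A grade is sent only after the preceding grade has been delivered to everyone.
A node adopts $v$ on receiving grade~1.
A node that is not little decides and halts on receiving grade~3.

After period $u$, the little nodes start an instance $I_u$, with input $1$ at those that have received grade~4 and $0$ at the others.
A little node decides and halts once it has decided $1$ in some $I_u$ with $u\ge1$ and has decided in all earlier instances.
All of this ends after a fixed number $\cO(k)$ of rounds.
The remaining nodes then run \textsc{Cascade}, treating grade~2 as signal~$J$.

\emph{Safety and cost.}
Once grade~2 is sent, all running nodes hold $v$.
Nobody halts before grade~3 is sent.
Hence safety follows from Lemma~\ref{lem:cascade}.
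Forwarding costs $\cO(n)$ bits, and so does direct sending, as there are $\cO(k)$ steps in all.
The other relay traffic costs $\cO(k\log n)$ bits, and the labeled instances cost $\cO(k^\beta\log^2n)$.
This gives the stated bound.

\emph{Time.}
Let $f\le(1-\eps)n$, and let $c(f+1)$, with $c\ge1$, bound the decision time of the given algorithm.
Let $u$ be the least power of two that is at least $c(f+1)+1$.

Suppose first that $2u>k$.
Then $k=\cO(f+1)$ and $n^{29/30}\log^3n=\cO(f+1)$.
If some node halts before \textsc{Cascade}, all running nodes have grade~2 and Lemma~\ref{lem:cascade}(a) applies.
Otherwise Lemma~\ref{lem:cascade}(b) applies.

Now suppose that $2u\le k$, so that $f<u\le(1-\eps)k$.
Let $u_0\ge1$ be least such that some node decides $1$ in $I_{u_0}$, with $u_0=\infty$ if there is none.
No little node halts before finishing all instances up to $I_{u_0}$.
So each of these instances has at most $f$ crashes and ends within $c(f+1)$ rounds.
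In particular, $I_0$ ends before period $u$.

If $u_0>u$, then no little node halts during period $u$, and the program needs at most $4(u+f)\le8u$ steps.
The relay has at least $u$ reliable participants, so it completes the program by Lemma~\ref{lem:relay}.
Then all inputs of $I_u$ are $1$, a contradiction.
Therefore $u_0\le u$, and the little nodes halt within $\cO(f+1)$ rounds.
Some input of $I_{u_0}$ was $1$, so the other nodes had already received grade~3.
\end{proof}

\begin{theorem}\label{thm:guarded}
There is a guarded algorithm that sends $\cO(n)$ bits in every execution.
\end{theorem}

\begin{proof}
Let the nodes take turns of two rounds.
In its turn, a node tells everyone to adopt its value and then sends ``stop'' to everyone.
A node receiving ``stop'' forwards it to everyone, decides, and halts.
This is safe and sends $\cO(n^2)$ bits.
Everyone has received ``stop'' by the end of the turn of the first non-faulty node, so the algorithm is guarded.
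Now apply Lemma~\ref{lem:boot} thirty-five times, noting that $2\cdot0.98^{35}<1$.
\end{proof}

\section{Consensus for Any Number of Crashes}\label{sec:many}

Suppose it is known that at most $a$ nodes are running, where $1\le a\le\eps n$.
For a small absolute constant $\gamma>0$, fixed below, put
\[
q=\lfloor(n/a)^\gamma\rfloor,\qquad\alpha=2q^2.
\]
We take $\eps$ so small that $q\ge80$.
Let $M=2^K$ be the largest power of two not exceeding $\max\{1,a/q\}$.
Then $M\le a\le2qM$.
Fix a partition of the nodes into $M$ chunks of size at most $b=\lceil n/M\rceil$, and note that $\log b=\cO(\log q)$.
A chunk is \emph{light} if it initially has at most $\alpha$ running nodes.
At most $M/q$ chunks are not light.

A \emph{$\phi$-trial} for this partition is a safe procedure of fixed length $\cO(n/q^2)$ that sends $\cO(n)$ bits, after which the running nodes meet at most $\phi M$ chunks.
A node that receives the message ``decide'' during a trial decides and halts at its end.
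A chunk is \emph{good} if it is light and contains a node that is still running after the trial.

The exponents hidden in the notation $q^{\cO(1)}$ below do not depend on $\gamma$.
We fix $\gamma$ so small that all terms $Mq^{\cO(1)}$ are $\cO(n/q^2)$.
This is possible because $M\le a\le n/q^{1/\gamma}$.

\subsection{Committees}\label{sec:comm}

A \emph{committee} of order $\nu$ is a set of running nodes, each knowing at most $\nu$ names, which include the names of all members.
Members may be lost by crashing or withdrawing.
The committee \emph{crashes} when no member remains.
We will always have $\nu=q^{\cO(1)}$.

\paragraph{Pooling.}
Each member starts with a possibly empty set of data.
For $\nu+1$ rounds, each member sends all data it has, if any, to the names it knows.
In one of these rounds no member is lost.
So the remaining members end with the same data, including the initial data of each of them.
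If nobody has data, nothing is sent.

\paragraph{Performing jobs.}
A \emph{job} consists of sending a prescribed set of requests and computing a short \emph{outcome} from the replies.
To perform $p$ jobs, the committee repeats the following $p+\nu$ times, and then pools once more.
Each member contributes to a new pool a single datum, made of its name and the outcomes it knows.
The member with the least pooled name then executes the first job without a pooled outcome.

If that outcome is missing from the next pool, then the designated member has been lost and appears in no later pool.
Hence all jobs get done unless the committee crashes, and the number of executions is at most $p$ plus the number of lost members.

To \emph{address a chunk}, a committee splits it into $\nu$ parts and makes one job of sending a request to all nodes of a part.
This takes at most $2\nu\lceil b/\nu\rceil\le2b+2\nu$ requests, besides $\cO(\nu)$ pools.

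\begin{lemma}\label{lem:form}
In $q^{\cO(1)}$ rounds and with $\cO(n)$ bits, each chunk can form one, possibly empty, committee of order $\alpha$.
The committee of a light chunk contains all its running nodes.
\end{lemma}

\begin{proof}
Split each chunk into $\alpha$ parts of size at most $\lceil b/\alpha\rceil$.
Each running node pings all nodes of its own part and learns who replies.
A node withdraws as soon as it knows more than $\alpha$ names, which never happens in a light chunk.
For $i=2,\dots,\alpha$, the remaining nodes of the first $i-1$ parts form a committee.
It performs the job of pinging part $i$, whose outcome is the list of repliers truncated to $\alpha+1$ names.
Its members then greet the repliers.
Now the remaining nodes of the first $i$ parts know one another.

In all chunks together, parts are pinged at most $M\alpha+2a\le3M\alpha$ times, which costs $\cO(Mb+M\alpha)$ bits.
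A name within a chunk has $\cO(\log b)$ bits, so everything else costs $Mq^{\cO(1)}$ bits.
\end{proof}

Both of our trials begin by forming these committees.

\subsection{A Trial for High Density}

\begin{lemma}\label{lem:dense}
If $q<1+\lg n$, there is a $\frac18$-trial.
\end{lemma}

\begin{proof}
The committees of the chunks play the $M$ nodes of \textsc{Attempt}, with $\rho=\frac1{16}$ and $\mu=$ ``decide''.
A committee sends each message or request by addressing the receiving chunk.
The nodes of that chunk react individually: they adopt the value, record the mark, or reply with what they have stored.
The sender regards a cell as marked if any reply says so, and as silent if there is no reply.
Members of a committee store identical relay states or pointers, since they pool all outcomes.

In each round of flooding, the members of a committee that has not yet sent ``adopt $1$'' pool the value $1$ if they hold it.
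The committee sends if this pool is nonempty.
At most $\alpha+1$ of these pools involve communication, since such a pool ends empty only if a member is lost.
A committee joins the \textsc{Multicast} for $w$ if a pool of its members' current values contains~$w$.

The proofs of Section~\ref{sec:multicast} apply with committees in place of nodes.
A step completed by a committee reaches all running nodes of the addressed chunk, and a chunk whose committee has not crashed always replies.
In particular, marks are truthful and the two facts about cells used in Theorem~\ref{thm:multi} hold.
After the flooding, a surviving committee holds only ones if it has sent and only zeros otherwise, and committees of the two kinds are not adjacent.
So, as in Lemma~\ref{lem:attempt}, ``decide'' is sent only when all running nodes hold one value, and it reaches everyone if $M/16$ committees survive.
The committee of a good chunk survives.
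Hence there are fewer than $M/16$ good chunks, and the running nodes meet at most $M/16+M/q\le M/8$ chunks.

Flooding takes $Mq^{\cO(1)}$ rounds and $\cO(Mb)+Mq^{\cO(1)}$ bits, because it uses only names within chunks.
The multicasts take $M^{14/15}q^{\cO(1)}$ rounds and $\cO(Mb)+Mq^{\cO(1)}=\cO(n)$ words, when longer messages are sent one word at a time.
We apply Lemma~\ref{lem:time} to them.
Since $M\ge n/(\log n)^{\cO(1)}$, they still take $Mq^{\cO(1)}$ rounds.
\end{proof}

\subsection{A Trial for Low Density}

We now assume $q\ge1+\lg n$ and construct a $\frac7q$-trial.
Committees will draw their members from many scattered chunks, so that almost all committees survive even if only a $\frac1q$ fraction of the chunks are good.
Forming each of them by probing would be too expensive.
Instead, a network of such committees builds a network twice as large, probing each chunk once and sharing the answers.

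Put
\[
\zeta=q^{-3},\qquad\lambda=q^{-5},\qquad\theta=\lambda^2/\zeta^2=q^{-4},\qquad\delta_j=4j\zeta.
\]
Since $K+1\le q$ and $q\ge80$, we have
\begin{equation}\label{eq:par}
(K+1)\theta\le\zeta,\qquad\delta_K+2\zeta\le\frac1{20q}\le\frac1{20(K+1)}.
\end{equation}
Let $T$ be given by Lemma~\ref{lem:cayley}, so $|T|=q^{\cO(1)}$.
The \emph{neighbors} of a vertex $y\in\Z_{2^j}$ are the vertices $y+z$ for $z\in T$, counted with multiplicity.
The vertex $y$ is \emph{linked} to itself, to its neighbors, and to all $y\pm2^i$.
Reduction from $\Z_{2^{j+1}}$ to $\Z_{2^j}$ preserves both relations.
Lemma~\ref{lem:cayley} gives the following property.
\begin{itemize}
\item[$(*)$] For any set $A$ of vertices, the vertices $y$ at which $p_A(y)$ differs from the density of $A$ by at least $\zeta$ have density at most $\theta$.
\end{itemize}

A committee will be specified by a \emph{roster} of at most $|T|\alpha$ names.
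To send a message to a committee with a known roster, all members of the sender send it, suitably labeled, to the whole roster.
The recipients then pool what they received.
Committees thereby behave as synchronous crash-prone nodes.
One of their rounds, which may include addressing a chunk, takes $q^{\cO(1)}$ actual rounds.
It costs nothing for a committee that neither sends nor is sent anything.

To \emph{create} a committee, a parent sends the roster and initial state to all nodes on the roster, and in the next round sends ``go'' as an ordinary message between committees.
The committee counts as created if ``go'' is delivered, which is the case unless the parent crashes.
A created committee includes all running nodes of its roster.
If there are none, it is regarded as crashing at once.

\paragraph{Waves.}
Number the chunks $0,\dots,M-1$.
At time $\tau x$, for a parameter $\tau$, the committee of chunk $x$ pools its values and any ``block'' messages its members have received.
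If there is no such message, it starts a \emph{wave} with \emph{origin} $x$, carrying the least pooled value $v$.

At \emph{level} $j$, the wave has at most one committee for each vertex $y\in\Z_{2^j}=\{0,\dots,2^j-1\}$.
The \emph{chunk of} $y$ is $(x+y)\bmod M$, and these $2^j$ chunks form the \emph{window} $W_j$.
The committee of level $0$ is that of the origin.
Figure~\ref{fig:wave} describes the work of a level.
Level $j$ takes $2^jq^{\cO(1)}$ actual rounds, so we can choose $\tau=q^{\cO(1)}$ such that it ends before time $\tau(x+2^{j-1})$.

\begin{figure}[ht]
\hrule\smallskip
\texttt{Procedure} \textsc{Wave}, level $j$, with $L=2^j$
\smallskip\hrule\smallskip
\begin{description}[nosep,leftmargin=1.5em]
\item[\textsf{Part 1: Screening.}]
Greet all neighbors.
Call a neighbor \emph{missing} if it did not greet or has said goodbye.
During the next $L+1$ rounds, as soon as more than a $\delta_j$ fraction of the neighbors are missing, say goodbye to all neighbors and dissolve.

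\item[\textsf{Part 2: Probing.}]
Repeat $j$ times: greet all neighbors, and dissolve if fewer than half of them greet in this round.

\item[\textsf{Part 3: Sweeping.}]
If $j<K$, the tasks are to address each chunk of $W_j$ with ``block''.
If $j=K$, they are to address each chunk with ``adopt $v$'', and then each chunk with ``decide''.
The vertices take turns in the order $0,\dots,L-1$.
In its turn, $y$ takes the largest counter $c$ it has received, or $0$, performs those of the tasks $c+1,\dots,c+4$ that exist, in order, and sends $c+4$ to all $y+2^i<L$.

\item[\textsf{Part 4: Doubling, if $j<K$.}]
The children of $y$ are the vertices $y$ and $y+L$ of level $j+1$.
\begin{enumerate}[nosep]
\item For each child $y'$, ping its chunk. Let $Z(y')$ be the set of repliers, or $\emptyset$ if there are more than $\alpha$. Send both sets to all linked vertices.
\item Let the roster of a child $y'$ be the union of the received sets $Z(y'')$ over the neighbors $y''$ of $y'$. Send both rosters to all linked vertices.
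\item Create both children. Give each the value $v$ and the received rosters of the vertices linked to it.
\end{enumerate}
\end{description}
\smallskip\hrule
\caption{\label{fig:wave}The code for the committee of a vertex $y$. Rounds are committee rounds.}
\end{figure}

If a child is created, its parent completed both exchanges of Part~4.
By induction on the level, linked created committees therefore know each other's rosters.
Also, if $y$ and a neighbor of $y$ are both created and the neighbor's chunk is good, then the committee of $y$ contains a node that outlives the trial.

A wave \emph{passes} level $j$ if some committee of that level remains after Part~2.
A sweep is \emph{complete} if all its tasks get performed.
A counter $c$ certifies that the first $c$ tasks have been performed.
So, by Lemma~\ref{lem:path} and~\eqref{eq:par}, a sweep is complete if the vertices lacking a committee at its end have density at most $\delta_K+2\zeta$.

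\begin{lemma}\label{lem:pass}
Suppose a wave passes level $j$.
Then the set $A$ of vertices of this level whose committee was not created, or dissolved in Part~1, has density at most $\delta_j+\zeta$.
Moreover, the sweeps of all lower levels are complete.
\end{lemma}

\begin{proof}
In one of the $L+1$ rounds of Part~1 nobody says goodbye, and then nobody does so later.
So each committee $y$ remaining after Part~1 has $p_A(y)\le\delta_j$.
If $A$ had density above $\delta_j+\zeta$, these committees would have density at most $\theta\le\frac14$, by~$(*)$.
If a round of Part~2 begins with a set $R$ of density at most $\frac14$, then by Lemma~\ref{lem:cayley} it ends with at most $16\lambda^2|R|\le|R|/2$ committees.
After $j$ rounds none would remain, a contradiction.

If $j\ge1$, a vertex of level $j-1$ that lacks a committee at the end of its sweep has both children in $A$.
So that sweep is complete.
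The wave has passed all lower levels as well, and the same argument applies to them.
\end{proof}

\begin{lemma}\label{lem:grow}
Suppose a wave passes level $j$ and $W_j$ contains at least $2^{j+1}/q$ good chunks.
If $j<K$, the wave passes level $j+1$.
If $j=K$, its last sweep is complete.
\end{lemma}

\begin{proof}
We use two consequences of~$(*)$.
First, consider a level where the good chunks have density at least $\frac1q$ and the uncreated vertices have density at most $\frac1{20q}$.
The created vertices with good chunks then have density at least $\zeta$.
Every created committee with such a neighbor has a member that outlives the trial.
Hence the committees that crash have density at most $\theta$.
Second, as long as the vertices lacking a committee have density at most $\frac14$, a round of Part~2 dissolves a set of density at most $\theta$.

By these facts, Lemma~\ref{lem:pass}, and~\eqref{eq:par}, the vertices of level $j$ lacking a committee at the end of that level have density at most
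\[
\delta_j+\zeta+\theta+j\theta\le\delta_j+2\zeta.
\]
For $j=K$ this makes the sweep complete.

For $j<K$, the set $B$ of uncreated vertices of level $j+1$ has density at most $\delta_j+2\zeta$.
The good chunks have density at least $\frac1q$ in $W_{j+1}$, so the set $C$ of committees of that level that crash has density at most $\theta$.
Let $G_i$ be the set of committees that say goodbye by round $i$ of Part~1.
We show by induction that $G_i$ has density at most $\theta$.
If this holds for $i$, then $B\cup C\cup G_i$ has density at most $\delta_j+2\zeta+2\theta\le\delta_{j+1}-\zeta$.
Every member of $G_{i+1}$ has more than a $\delta_{j+1}$ fraction of its neighbors in this set, so $(*)$ gives the bound for $i+1$.
Part~2 removes a further density of at most $(j+1)\theta$, and so the wave passes.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $q\ge1+\lg n$, the waves form a $\frac7q$-trial.
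\end{lemma}

\begin{proof}
All waves end by time $2\tau M=Mq^{\cO(1)}$.
For an origin $x$, let $j(x)$ be the highest level its wave passes, or $0$ if it passes none.
By Lemma~\ref{lem:pass}, its sweeps at levels $i<j(x)$ are complete.
For $1\le i<j(x)$ and $2^{i-1}\le y<2^i$, chunk $x+y$ is therefore blocked before time $\tau(x+y)$.
Thus the real intervals $[x,\,x+2^{j(x)-1})$ are disjoint for different origins, and
\begin{equation}\label{eq:sum}
\sum_x2^{j(x)}\le3M.
\end{equation}

\emph{Cost.}
A wave has committees only at levels up to $j(x)+1$, so at most $12M$ committees are created or attempted.
Each addresses at most six chunks, with constant-size requests and replies.
Apart from that, it sends or is sent $q^{\cO(1)}$ messages of $q^{\cO(1)}$ bits, because a word has $\cO(q)$ bits.
Including all pools, the total is $\cO(Mb)+Mq^{\cO(1)}=\cO(n)$ bits.

\emph{Safety.}
Only a wave that passes level $K$ changes values.
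It ends before the next wave starts, by the disjointness above and the choice of $\tau$.
So such waves do not overlap in time.
Each distributes a single value, held by a running node when the wave started, and sends ``decide'' only after everyone has adopted this value.

\emph{Progress.}
If some sweep of level $K$ is complete, no running node remains.
Otherwise, by Lemma~\ref{lem:grow}, the window $W_{j(x)}$ of each wave contains fewer than $2^{j(x)+1}/q$ good chunks.
This also holds for a wave that passes no level, since its origin is not good.
Every good chunk is an origin or was blocked by a sweep, so it lies in one of these windows.
By~\eqref{eq:sum} there are at most $6M/q$ good chunks.
At most $M/q$ other chunks contain running nodes.
\end{proof}

\subsection{The Complete Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First run the guarded algorithm of Theorem~\ref{thm:guarded}.
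If at most $(1-\eps)n$ nodes crash during it, everyone else halts within $\cO(f+1)$ rounds, and $\cO(n)$ bits are sent.
Otherwise $f=\Omega(n)$ and at most $a=\lfloor\eps n\rfloor$ nodes are running.

While $a\ge1$, execute the following \emph{phase}.
Define $q$ and $M$ from $a$.
Put $\phi=\frac18$ if $q<1+\lg n$, and $\phi=\frac7q$ otherwise.
Take the least $r$ with $(4\phi)^r<\frac M{en}$, and run a $\phi$-trial, from Lemma~\ref{lem:dense} or Lemma~\ref{lem:sparse}, for each of the $r$ partitions of Lemma~\ref{lem:part}.
The nodes still running meet at most $\phi M$ chunks of every partition, so there are fewer than $M$ of them.
Replace $a$ by $M-1$.

The sequence of phases depends only on $n$ and $\eps$.
When $a$ reaches $0$, every node has crashed or decided.
All procedures used are safe, so the algorithm solves consensus.

A phase replaces $a$ by at most $a/q$, and $q\ge(n/a)^{\gamma/2}$.
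Hence $\log(n/a)$ grows by a factor of at least $1+\gamma/2$ per phase, and there are $\cO(\log\log n)$ phases.
A phase with $q\ge1+\lg n$ has $r=\cO(1)$, so these phases send $\cO(n\log\log n)$ bits.
A phase with $q<1+\lg n$ has $r=\cO(\log(n/a))$.
These bounds on $r$ grow geometrically and the last is $\cO(\log\log n)$, so these phases also send $\cO(n\log\log n)$ bits.

Finally, a phase takes $\cO(rn/q^2)=\cO(n/q)$ rounds.
The sum over all phases is $\cO(n)$, which is $\cO(f)$ in the executions that reach them.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} determines the bit complexity of deterministic early-stopping consensus up to a constant factor when a constant fraction of the nodes survive, and up to a factor of $\cO(\log\log n)$ in general.
Whether $\cO(n)$ bits suffice for $t=n-1$ is left open here, even for polynomial running time.

The remaining factor has a simple informal explanation.
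At density $1/s$, a budget of $\cO(n)$ bits lets a typical survivor learn only about $s$ names.
A further loss of density by a power of $s$ can make these names useless, and our algorithm then probes the crashed nodes afresh.
We have not turned this into a lower bound.
Any superlinear lower bound must use the limit on time, since $\cO(n)$ bits suffice in exponential time~\cite{GMY}.

We have not optimized the constants, which are large.
It would be interesting to replace the probabilistic constructions by explicit ones, and to obtain comparable bounds on bits in the single-port model of~\cite{CKO}.

\end{document}
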